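# Exact minimal energy cost of thermodynamic information processes with noisy quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the work needed to perform a noisy quantum measurement and erase its record, minimized over all memories, baths and interactions. For a generic nondemolition measurement with symmetric readout noise, the minimum is $k_BT$ times the mutual information between the ideal outcome and the recorded one. For a binary qubit detector of quantum efficiency $\eta$ and a maximally mixed input, it is $k_BT[\ln2-h(\frac{1+\sqrt\eta}{2})]$, where $h$ is the binary entropy. These costs stay positive as the measurement becomes weak, while the bounds on the total cost given by the entanglement transfer and by the QC-mutual information tend to zero. For arbitrary measurements, we strengthen the latter bound by a term that compares signal with disturbance. Finally, we show that no algorithm approximates the minimal cost of a general measurement within any additive constant.

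---

The energy cost of information has been studied since the work of Szilard and Landauer [1,2]. Results on the average cost of a single quantum measurement are of two kinds. Those of the first kind are general lower bounds. The standard one states that measurement and erasure together cost at least $k_BT$ times the QC-mutual information $I_{\rm QC}$ [3], and it has since been extended to inefficient measurements [4–6]. Those of the second kind use the requirement that the apparatus act correctly on several inputs. This requirement can force an excess cost [7], and it has led to exact results for extremal channels [8] and projective measurements [4].

Tajima [9] sharpened the bound of Ref. [3] by replacing $I_{\rm QC}$ with the entanglement of formation transferred to the apparatus, $-\Delta_UE_F$. His bounds depend on the apparatus, as do the corrections to $I_{\rm QC}$ in Refs. [4–6]. They leave open how much the best apparatus for a given measurement must spend.

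In this Letter we solve this problem in closed form for generic nondemolition measurements with symmetric readout noise, and for the symmetric binary detector of a qubit. The true cost can exceed $-k_BT\Delta_UE_F$ by an arbitrarily large factor and by an arbitrarily large amount. We also give an apparatus-independent improvement of the $I_{\rm QC}$ bound that holds for all measurements, and we prove that no computable formula gives the minimal cost in general.

We use the setup of Refs. [3,9], with a system $S$, a memory $M$ and a bath $B$ at temperature $T$. All dimensions are finite but arbitrary. The memory is a direct sum of sectors, with projectors $P_k$, Hamiltonians $H_k$ and equilibrium free energies $F_k$. There is one sector for each outcome, and a standard sector. Our lower bounds also hold if the standard sector doubles as an outcome.

In the measurement process, $S$ starts in a state $\rho$, and $MB$ starts in the canonical state $\gamma$ of the standard sector and the bath. A unitary acts on $SMB$, the projective measurement $\{P_k\}$ is made, and $MB$ evolves unitarily within each sector. In the erasure process, a unitary on $MB$ leaves the memory in sector $k$ with probability $q_k$. The erasure is complete in the limit where $q$ concentrates on the standard sector. The works $W_{\rm meas}$ and $W_{\rm eras}$ are the changes in the mean energy of $MB$, and $\Delta F_{\rm meas}$ and $\Delta F_{\rm eras}$ are the changes in the mean of $F_k$.

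Restricted to the support of $\gamma$, the first unitary is an isometry $V:\mathcal H_S\otimes\mathcal H_{\rm in}\to\mathcal H_S\otimes\mathcal H_{\rm out}$. We call any such triple $(\gamma,V,\{P_k\})$, with $\gamma$ invertible on $\mathcal H_{\rm in}$, a *device*. It *realizes* the instrument $\mathcal I=\{\mathcal I_k\}$ if

$$\mathcal I_k(X)={\rm tr}_{\rm out}[P_kV(X\otimes\gamma)V^\dagger]\quad\text{for all }X.\tag{1}$$

We write $\Phi=\sum_k\mathcal I_k$, $p_k={\rm tr}\,\mathcal I_k(\rho)$, $\rho_k=\mathcal I_k(\rho)/p_k$ and $I_{\rm QC}=S(\rho)-\sum_kp_kS(\rho_k)$. The entropy gain of the device is

$$C=S(\tau)-S(\gamma),\qquad \tau=\sum_k\tau_k,\qquad \tau_k=P_k\,{\rm tr}_S[V(\rho\otimes\gamma)V^\dagger]\,P_k.\tag{2}$$

For a fixed device, the cost is known to be set by this entropy gain [4]. With $H$ the Shannon entropy,

$$W_{\rm meas}\ge\Delta F_{\rm meas}+k_BT[C-H(p)],\tag{3}$$

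$$W_{\rm meas}+W_{\rm eras}\ge\Delta F_{\rm meas}+\Delta F_{\rm eras}+k_BT[C-H(q)].\tag{4}$$

Both bounds can be approached together in the limit of complete erasure (Appendix A). The minimal total cost is therefore $k_BT\,C_{\min}$, where $C_{\min}=C_{\min}(\mathcal I,\rho)$ is the infimum of $C$ over all devices that realize $\mathcal I$. Our task is to evaluate this infimum.

We first consider an ideal measurement with Kraus operators $A_1,\dots,A_n$, whose outcome $l$ is recorded as $k$ with probability $N(k|l)$:

$$\mathcal I_k(X)=\sum_lN(k|l)\,A_lXA_l^\dagger.\tag{5}$$

Let $L$ and $K$ have the joint distribution $N(k|l)\,{\rm tr}[A_l\rho A_l^\dagger]$. We call $\{A_l\}$ *nondegenerate* if one of the following holds:

- (a) The $A_l$ are Hermitian and commute, and the products $A_lA_{l'}$ with $l\le l'$ are linearly independent.
- (b) The products $A_l^\dagger A_{l'}$ are linearly independent. This is Choi's extremality condition [10].

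Almost every unsharp nondemolition measurement satisfies (a) once $\dim\mathcal H_S\ge n(n+1)/2$. For $A_1=\sqrt E$ and $A_2=\sqrt{1-E}$, condition (a) says that $E$ has at least three distinct eigenvalues.

**Our first result** is that, for nondegenerate $\{A_l\}$, every $N$ and every $\rho$,

$$C_{\min}\ge I(L:K).\tag{6}$$

We call the readout *symmetric* if the labels $l$ are bit strings, the group of bit flips acts on the records by permutations $k\mapsto k\oplus l$, and $N(k|l)=\nu(k\oplus l)$ for some distribution $\nu$. This covers arbitrarily correlated bit errors and heralded losses. Under (a) with a symmetric readout, (6) is an equality for every $\rho$. With complete erasure, we then have

$$\inf\,(W_{\rm meas}+W_{\rm eras})=k_BT\,I(L:K),\qquad \inf\,(W_{\rm meas}-\Delta F_{\rm meas})=-k_BT\,H(K|L).\tag{7}$$

The apparatus thus pays for everything its record says about the ideal outcome, including the part that is only quantum noise. This is so although a device need not produce $L$ at any stage. For example, let $A_\pm=[(1\pm\theta O)/2]^{1/2}$, where the observable $O$ has at least three distinct eigenvalues, and let the readout err with probability $e$. As $\theta\to0$, both $I_{\rm QC}$ and $\Delta_UE_F$ vanish, but the minimal cost tends to $k_BT[\ln2-h(e)]$.

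We next consider an arbitrary instrument. Define

$$\varphi(r)=\ln2-h\Big(\frac{1+r}2\Big)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)},\qquad |r|\le1.$$

Choose any states $\sigma_k$ of $S$, any unitaries $u_k$ with $[u_k,\sigma_k]=0$, and any Hermitian operators $X$ and $Y$. Let

$$\epsilon^2={\rm tr}\,\rho\,\big(\Phi^\dagger(Y^2)-X\Phi^\dagger(Y)-\Phi^\dagger(Y)X+X^2\big).$$

This is the mean square difference between $X$ before the measurement and $Y$ after it. For $X=Y$, $\epsilon$ is Ozawa's disturbance [11]. **Our second result** is that, whenever $\epsilon>0$,

$$C_{\min}\ge I_{\rm QC}-\sum_kp_kD(\rho_k\|\sigma_k)+\varphi(r),\tag{8}$$

where $D$ is the relative entropy and

$$r=\frac1{2\epsilon}\Big|\sum_k{\rm tr}\big(\mathcal I_k(\rho)[u_k,Y]\big)-\sum_k{\rm tr}\big(\rho\,[\mathcal I_k^\dagger(u_k),X]\big)\Big|\le1.\tag{9}$$

The right-hand side of (8) does not refer to the device. Taking $\sigma_k=\rho_k$ and signs $u_k=\pm1$, and writing $O=\sum_ku_k\mathcal I_k^\dagger(1)$, we obtain for complete erasure

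$$W_{\rm meas}+W_{\rm eras}\ge k_BT\Big[I_{\rm QC}+\varphi\Big(\frac{|{\rm tr}\,\rho[O,X]|}{2\epsilon}\Big)\Big].\tag{10}$$

The new term can be made positive whenever $\rho$ fails to commute with some effect $\mathcal I_k^\dagger(1)$, and it grows as the disturbance decreases.

The inequality (8) also solves the qubit detector, for which neither (a) nor (b) holds. The detector has outcomes $k=\pm1$, contrast $m\ge0$ and residual coherence $0\le c<1$. On the eigenstates $|z\rangle$ of $\sigma_z$, with $z=\pm1$, it acts as

$$\mathcal I_k(|z\rangle\langle z|)=\frac{1+kzm}2\,|z\rangle\langle z|,\qquad\mathcal I_k(|z\rangle\langle-z|)=\frac c2\,|z\rangle\langle-z|.\tag{11}$$

Complete positivity is the duality relation $m^2+c^2\le1$ [12]. The ratio $\eta=m^2/(1-c^2)$ is the quantum efficiency. For a weak detector, it is the measurement rate divided by the dephasing rate [13]. For $\rho=1/2$ we find

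$$C_{\min}=\varphi(\sqrt\eta)=\ln2-h\Big(\frac{1+\sqrt\eta}2\Big),\tag{12}$$

and no other input costs more. The cost depends on the efficiency alone, whatever the strength. Since $I_{\rm QC}=\varphi(m)$, it exceeds the bound of Ref. [3] by a factor of at least $1/(1-c^2)$.

**Our third result** is that such formulas cannot be extended to all measurements. Consider instruments $\mathcal I_k(X)=\sqrt{E_k}\,X\sqrt{E_k}$ for which $\rho$ and the $E_k$ are rational diagonal matrices. Fix any integer $\Lambda\ge1$. No algorithm decides which of

$$C_{\min}=I_{\rm QC}\qquad\text{and}\qquad C_{\min}>I_{\rm QC}+\Lambda\tag{13}$$

holds, even when promised that one of them does. Every computable lower bound on the cost therefore misses it by an unbounded amount. The proof is in Appendix B.

The costs above do not depend on demanding an exact realization. Appendix C shows that an error $\delta$ in diamond norm lowers $C_{\min}$ by at most $O(\sqrt\delta\ln\frac1\delta)$, however large the device is.

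We now prove (6), (7), (8) and (12). We need two lemmas, whose proofs are in Appendix A.

**Lemma 1.** *Let $\mathbb F=\mathbb R$ or $\mathbb C$. Let $V_1,\dots,V_n:\mathcal H_{\rm in}\to\mathcal H_{\rm out}$, write $V_x=\sum_lx_lV_l$, and suppose that*

$$V_x^\dagger V_x=|x|^2\,1\quad\text{for all }x\in\mathbb F^n,\qquad {\rm tr}[P_kV_l\gamma V_{l'}^\dagger]=N(k|l)\,\delta_{ll'}.\tag{14}$$

*Let $G$ be a density matrix with entries in $\mathbb F$, and let $\tau_k=\sum_{l,l'}G_{ll'}P_kV_l\gamma V_{l'}^\dagger P_k$. Then $S(\sum_k\tau_k)-S(\gamma)\ge I(L:K)$ for the joint distribution $G_{ll}N(k|l)$.*

**Lemma 2.** *Let $\varrho$ be a state, $U$ a unitary, and $Q$ a Hermitian operator with ${\rm tr}\,\varrho Q^2>0$. Then $r=|{\rm tr}\,\varrho[U,Q]|/(2\sqrt{{\rm tr}\,\varrho Q^2})$ is at most $1$, and*

$$S\Big(\frac{\varrho+U\varrho U^\dagger}2\Big)-S(\varrho)\ge\varphi(r).\tag{15}$$

**Proof of (6):** Take any device that realizes (5). Nondegeneracy makes the $A_l$ linearly independent. Let $\gamma=\sum_i\gamma_i|i\rangle\langle i|$, and let $\{|j\rangle\}$ be an orthonormal basis of $\mathcal H_{\rm out}$. The operators $\sqrt{\gamma_i}\,\langle j|V|i\rangle$ are Kraus operators of $\Phi$, so they lie in the span of the $A_l$ [10]. Since every $\gamma_i$ is positive, we can write $V=\sum_lA_l\otimes V_l$.

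The maps $X\mapsto A_lXA_{l'}^\dagger$ are linearly independent, so comparing (1) with (5) gives the second condition in (14). From $V^\dagger V=1=\sum_lA_l^\dagger A_l\otimes1$ we get

$$\sum_{l,l'}A_l^\dagger A_{l'}\otimes(V_l^\dagger V_{l'}-\delta_{ll'})=0.$$

In case (b) this gives $V_l^\dagger V_{l'}=\delta_{ll'}$, which is the first condition in (14) with $\mathbb F=\mathbb C$. In case (a) it gives $V_l^\dagger V_{l'}+V_{l'}^\dagger V_l=2\delta_{ll'}$, which is that condition with $\mathbb F=\mathbb R$.

The operators $\tau_k$ of (2) have the form required in Lemma 1, with $G_{ll'}={\rm tr}[A_l\rho A_{l'}^\dagger]$. In case (a) this matrix is real, because $A_{l'}A_l$ is Hermitian. Lemma 1 gives $C\ge I(L:K)$. $\Box$

**Proof of (7):** We construct a device with $C=I(L:K)$, using only that the $A_l$ are Hermitian and commute. Let $\Gamma_1,\dots,\Gamma_n$ be pairwise anticommuting Hermitian unitaries on $\mathbb C^D$, and let $\pi_l|k\rangle=|k\oplus l\rangle$. Set

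$$V=\sum_lA_l\otimes\pi_l\otimes\Gamma_l,\qquad\gamma=\sum_k\nu(k)|k\rangle\langle k|\otimes\frac1D,\qquad P_k=|k\rangle\langle k|\otimes1,\tag{16}$$

and let $\mathcal H_{\rm in}$ be the support of $\gamma$. The $\pi_l$ are commuting Hermitian involutions, so the cross terms in $V^\dagger V$ cancel and $V^\dagger V=\sum_lA_l^2=1$. Moreover,

$$P_kV(X\otimes\gamma)V^\dagger P_k=\sum_{l,l':\,k\oplus l=k\oplus l'}\nu(k\oplus l)\,A_lXA_{l'}\otimes|k\rangle\langle k|\otimes\frac{\Gamma_l\Gamma_{l'}}D.$$

Tracing out the device leaves only the terms $l=l'$, which gives (5). If we instead put $X=\rho$ and trace out $S$, the terms $(l,l')$ and $(l',l)$ with $l\ne l'$ cancel, since $G$ is symmetric. Hence $\tau_k=p_k|k\rangle\langle k|\otimes1/D$, and $C=H(p)-H(\nu)=I(L:K)$. Together with (6) and the tightness of (3) and (4), this proves (7). $\Box$

**Proof of (8):** Take any device, and put

$$\varrho=V(\rho\otimes\gamma)V^\dagger,\qquad\sigma=\sum_k\sigma_k\otimes\tau_k,\qquad U=\sum_ku_k\otimes P_k,\qquad Q=Y\otimes1-V(X\otimes1)V^\dagger.$$

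Using (1) and $V^\dagger V=1$, we find ${\rm tr}\,\varrho Q^2=\epsilon^2$ and

$${\rm tr}\,\varrho[U,Y\otimes1]=\sum_k{\rm tr}\big(\mathcal I_k(\rho)[u_k,Y]\big),$$

$${\rm tr}\,\varrho[U,V(X\otimes1)V^\dagger]={\rm tr}\,(\rho\otimes\gamma)[V^\dagger UV,X\otimes1]=\sum_k{\rm tr}\big(\rho\,[\mathcal I_k^\dagger(u_k),X]\big).$$

The number $r$ of Lemma 2 is therefore (9).

We may assume that the relative entropies in (8) are finite. Since $S(\varrho)=S(\rho)+S(\gamma)$,

$$D(\varrho\|\sigma)=S(\tau)-S(\rho)-S(\gamma)-\sum_kp_k\,{\rm tr}\,\rho_k\ln\sigma_k=C-I_{\rm QC}+\sum_kp_kD(\rho_k\|\sigma_k).$$

Let $\bar\varrho=(\varrho+U\varrho U^\dagger)/2$. Because $U$ commutes with $\sigma$, Lemma 2 gives

$$D(\varrho\|\sigma)=\tfrac12D(\varrho\|\sigma)+\tfrac12D(U\varrho U^\dagger\|\sigma)=S(\bar\varrho)-S(\varrho)+D(\bar\varrho\|\sigma)\ge\varphi(r).\qquad\Box$$

**Proof of (12):** In (8), take every $\sigma_k$ equal to $\rho=1/2$, so that the first two terms cancel. Take $u_k=k\sigma_x$, $Y=\sigma_y$ and $X=c\sigma_y$. From $\Phi^\dagger(\sigma_y)=c\sigma_y$ we get $\epsilon^2=1-c^2$. Since $\mathcal I_k(\rho)=(1+km\sigma_z)/4$, the first sum in (9) equals $2im$. The second sum vanishes. Hence $r=\sqrt\eta$ and $C_{\min}\ge\varphi(\sqrt\eta)$.

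Conversely, (11) has the form (5), with $A_\pm=[(1\pm\sqrt{1-c^2}\,\sigma_z)/2]^{1/2}$ and a symmetric readout error $e=(1-\sqrt\eta)/2$. For every input, the device (16) then has $C=H(p)-h(e)\le\varphi(\sqrt\eta)$. $\Box$

In summary, the minimal cost of a generic nondemolition measurement with symmetric readout noise is the information that the record carries about the ideal outcome. For a qubit detector it is a function of the quantum efficiency. An efficient detector must therefore spend work of order $k_BT$ per binary record, however little it learns about the system. We have not determined the exact cost for asymmetric readout or in case (b), where (6) is only shown to be a lower bound. By (13), no computable expression covers all measurements.

## Appendix A: Proof of (3), (4) and Lemmas 1 and 2

**Proof of (3) and (4):** A state of $MB$ in sector $k$ with entropy $s$ has mean energy at least $F_k+F_B+k_BTs$, where $F_B$ is the free energy of the bath. Equality holds for canonical states, and so for $\gamma$. After the measurement, the mean entropy of the conditional states is $S(\tau)-H(p)$. This gives (3).

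The state after the erasure has entropy $S(\tau)$. Removing its coherences between sectors keeps its energy and does not lower its entropy. The mean conditional entropy is then at least $S(\tau)-H(q)$, which gives (4).

Conversely, take any device. Use $\mathcal H_{\rm in}$ as the standard sector, with Hamiltonian $-k_BT\ln\gamma$, and the spaces $P_k\mathcal H_{\rm out}$ as the outcome sectors. Extend $V$ to a unitary on $SM$ and leave the bath idle. Choose each $H_k$ so that the relative entropy of $\tau_k/p_k$ to the canonical state is arbitrarily small. Then (3) is arbitrarily close to equality.

For the erasure we use a result of Reeb and Wolf [14]. With a finite canonical bath and a unitary, any state $\tau$ can be converted into any invertible state $\mu$, with heat arbitrarily close to $k_BT[S(\tau)-S(\mu)]$. As $\mu\to\gamma$, the erasure becomes complete and the total work tends to $k_BT\,C$. $\Box$

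**Proof of Lemma 1:** We adapt Petz's method of the relative modular operator [15]. Fix $k$ with $p_k={\rm tr}\,\tau_k>0$. For $\delta>0$, put $\tau_k^\delta=\tau_k+\delta P_k$ and $p_k^\delta={\rm tr}\,\tau_k^\delta$. Regard the operators $Z:\mathcal H_{\rm in}\to P_k\mathcal H_{\rm out}$ as a Hilbert space over $\mathbb F$. The inner product is ${\rm tr}\,Z^\dagger Z'$, or its real part if $\mathbb F=\mathbb R$. The map $\Delta(Z)=\tau_k^\delta Z\gamma^{-1}$ is positive definite, and

$$\langle Z,(\ln\Delta)Z\rangle={\rm tr}[ZZ^\dagger\ln\tau_k^\delta]-{\rm tr}[Z^\dagger Z\ln\gamma].$$

If $N(k|l)=0$, then $P_kV_l=0$ by (14), and we omit this index. On the remaining indices define

$$Jy=P_kV_x\gamma^{1/2},\qquad x_l=y_l/\sqrt{N(k|l)}.$$

The second condition in (14) says that $J$ is an isometry. The first implies $V_xV_x^\dagger\le|x|^2\,1$, so

$$\langle Jy,\Delta Jy\rangle={\rm tr}[V_x^\dagger\tau_k^\delta V_x]\le p_k^\delta\sum_l\frac{|y_l|^2}{N(k|l)}.$$

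The logarithm is operator concave and operator monotone, for real as well as complex matrices. The operator Jensen inequality therefore gives

$$J^\dagger(\ln\Delta)J\le\ln(J^\dagger\Delta J)\le{\rm diag}_l\Big(\ln\frac{p_k^\delta}{N(k|l)}\Big).$$

Write $G=\sum_aaa^\dagger$, a finite sum over vectors $a\in\mathbb F^n$. Evaluate the last inequality at $y_l=\sqrt{N(k|l)}\,a_l$, sum over $a$, and let $\delta\to0$. This yields

$${\rm tr}[\tau_k\ln\tau_k]-{\rm tr}[\zeta_k\ln\gamma]\le\sum_lG_{ll}N(k|l)\ln\frac{p_k}{N(k|l)},\qquad\zeta_k=\sum_a\gamma^{1/2}V_a^\dagger P_kV_a\gamma^{1/2}.$$

We have $\zeta_k=0$ when $p_k=0$, and $\sum_k\zeta_k=\sum_a|a|^2\gamma=\gamma$ by (14). Summing over $k$ gives $S(\gamma)-S(\sum_k\tau_k)\le-I(L:K)$. $\Box$

**Proof of Lemma 2:** Work in an eigenbasis of $\varrho$, with eigenvalues $\lambda_i$. Put $m_{ij}=(\lambda_i+\lambda_j)/2$ and $t_{ij}=(\lambda_i-\lambda_j)/(\lambda_i+\lambda_j)$, with $t_{ij}=0$ if $m_{ij}=0$. The matrix $|U_{ij}|^2$ is doubly stochastic, so $|U_{ij}|^2m_{ij}$ is a probability distribution. It is the mean of the Nussbaum–Szkoła distributions [16] of $\varrho$ and $U\varrho U^\dagger$. Such distributions have been used before for thermodynamic uncertainty relations [17].

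Let $\bar\varrho=(\varrho+U\varrho U^\dagger)/2$. The Golden–Thompson inequality, ${\rm tr}\,e^{A+B}\le{\rm tr}\,e^Ae^B$ for Hermitian $A$ and $B$, gives

$${\rm tr}\,e^{-s\bar\varrho}\le\sum_{i,j}|U_{ij}|^2e^{-sm_{ij}}\qquad(s>0).$$

We insert this into the identity

$$x\ln x=\int_0^\infty\big[e^{-sx}-1+x(1-e^{-s})\big]\frac{ds}{s^2}\qquad(x\ge0).$$

The terms that are constant or linear in $x$ contribute equally to the two sides. Hence ${\rm tr}\,\bar\varrho\ln\bar\varrho\le\sum_{i,j}|U_{ij}|^2m_{ij}\ln m_{ij}$. We also have $-S(\varrho)=\frac12\sum_{i,j}|U_{ij}|^2(\lambda_i\ln\lambda_i+\lambda_j\ln\lambda_j)$. Therefore

$$S(\bar\varrho)-S(\varrho)\ge\sum_{i,j}|U_{ij}|^2m_{ij}\,\varphi(t_{ij})\ge\varphi(\sqrt\Theta),\qquad\Theta=\sum_{i,j}|U_{ij}|^2m_{ij}t_{ij}^2\le1.$$

The second step is Jensen's inequality, since the series for $\varphi$ shows that $x\mapsto\varphi(\sqrt x)$ is convex and increasing. Finally, the Cauchy–Schwarz inequality gives

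$$|{\rm tr}\,\varrho[U,Q]|^2=4\Big|\sum_{i,j}m_{ij}t_{ij}U_{ij}Q_{ji}\Big|^2\le4\Theta\sum_{i,j}m_{ij}|Q_{ji}|^2=4\Theta\,{\rm tr}\,\varrho Q^2.$$

Thus $r\le\sqrt\Theta$, and (15) follows. $\Box$

## Appendix B: Proof of the undecidability of (13)

We use the theorem ${\rm MIP}^*={\rm RE}$ [18], in the form stated in Sec. 3 of Ref. [19]. From a Turing machine one can compute a two-player game, with a rational distribution $\mu(s,t)$ of questions, that has the following properties.

- If the machine halts, there are projective measurements $\{Z_{sa}\}_a$ and $\{Z_{tb}\}_b$ on some $\mathbb C^D$ that commute whenever $\mu(s,t)>0$, and for which the answer distribution ${\rm tr}[Z_{sa}Z_{tb}]/D$ always wins.
- If it does not halt, every finite-dimensional entangled strategy wins with probability at most $1/2$.

Put $\delta=9^{-\Lambda}/2$. Repeating the game $j$ times in parallel preserves the first property. By Yuen's theorem [20], it lowers the bound $1/2$ to $O(b\,j^{-1/4}\log j)$, where $b$ is the answer length and the constant is universal. We may thus replace $1/2$ by $\delta$. We treat the question sets of the two players as disjoint.

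**The measurements.** The outcomes $k$ are the pairs $(s,a)$ and $(t,b)$, and the quadruples $(s,t,a,b)$ with $\mu(s,t)>0$. As in the theory of contextuality [21], we group them into overlapping *contexts* $x$:

- the sets $\{(s,a)\}_a$ and $\{(t,b)\}_b$;
- the sets $x_{st}=\{(s,t,a,b)\}_{a,b}$;
- the sets $\{(s,t,a,b)\}_b\cup\{(s,a')\}_{a'\ne a}$, and their analogues for the second player.

A family of numbers or operators sums to $1$ on every context exactly when it is normalized for each question and the pairs are the marginals of the quadruples. We call such a family of nonnegative numbers $w_k$ a *weight*. Let $\ell(w)$ be the sum of $\mu(s,t)\,w_{stab}$ over the losing quadruples.

The system has one basis vector $|x\rangle$ for each context. A weight defines the effects $E_k=w_k\Pi_k$, where $\Pi_k=\sum_{x\ni k}|x\rangle\langle x|$. Fix a rational, diagonal and invertible state $\rho$ with $\rho_{x_{st}}\ge\mu(s,t)/2$, and put $v_k={\rm tr}\,\rho\Pi_k$. Then $p_k=v_kw_k$ and $I_{\rm QC}=-\sum_kp_k\ln v_k$.

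Take any device for this measurement. Each $\mathcal I_k$ has a single Kraus operator, so $P_kV=\Pi_k\otimes V_k$ for some $V_k$. The operators $Z_k=V_k^\dagger V_k$ sum to $1$ on every context, and ${\rm tr}\,\gamma Z_k=w_k$. Put $\zeta_k=\gamma^{1/2}Z_k\gamma^{1/2}$. Since $\tau_k=v_kV_k\gamma V_k^\dagger$ has the same nonzero spectrum as $v_k\zeta_k$,

$$C=I_{\rm QC}+\sum_x\rho_xH_x,\qquad H_x=-\sum_{k\in x}{\rm tr}\,\zeta_k(\ln\zeta_k-\ln\gamma).\tag{17}$$

**The machine does not halt.** Write $\langle Z,Z'\rangle={\rm tr}[\gamma^{1/2}Z\gamma^{1/2}Z']$. On positive operators this form is nonnegative and increasing in each argument. In particular, $\langle Z_k,Z_k\rangle\le w_k$. The relative entropy is at most the sandwiched Rényi divergence of order $2$ [22]. Applied to $\bigoplus_{k\in x}\zeta_k$ and $\bigoplus_{k\in x}\gamma$, this gives

$$e^{-H_x}\le\sum_{k\in x}\langle Z_k,Z_k\rangle\le1.$$

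Let the players measure $\{Z_{sa}\}_a$ and $\{Z_{tb}^T\}_b$ on the canonical purification of $\gamma$. They answer $(a,b)$ with probability $\langle Z_{sa},Z_{tb}\rangle\ge\langle Z_{stab},Z_{stab}\rangle$. They win with probability at most $\delta$, so by convexity and (17),

$$\delta\ge\sum_{s,t}\mu(s,t)\,e^{-H_{x_{st}}}-\ell(w)\ge e^{-2(C-I_{\rm QC})}-\ell(w).$$

Every weight with $\ell(w)\le\delta$ therefore has $C_{\min}-I_{\rm QC}\ge\Lambda\ln3>\Lambda$.

**The machine halts.** Call a weight *projective* if $w_k={\rm tr}\,Z_k/D$ for projectors $Z_k$ on some $\mathbb C^D$ that sum to $1$ on every context. For such a weight, the device with $\gamma=1/D$ and $V=\sum_k\Pi_k\otimes Z_k\otimes|k\rangle$ realizes the measurement, and every $H_x$ vanishes. Since $H_x\ge0$ for all devices, $C_{\min}=I_{\rm QC}$. Direct sums show that rational convex combinations of projective weights are projective.

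The perfect strategy gives a rational projective weight $w^*$ with $\ell(w^*)=0$, through $Z_{stab}=Z_{sa}Z_{tb}$. It remains to replace $w^*$ by a weight with a denominator known in advance.

Let $w^1,\dots,w^J$ be the weights given by deterministic assignments of answers. They are projective, and every weight $w$ is an affine combination of them. Indeed, with $u$ denoting uniform distributions on the appropriate answers, the signed distribution

$$u+\sum_{s}(w_s-u)\otimes u+\sum_t(w_t-u)\otimes u+\sum_{s,t:\,\mu(s,t)>0}(w_{st}-w_s\otimes u-u\otimes w_t+u\otimes u)\otimes u$$

on assignments has the marginals $w_s$, $w_t$ and $w_{st}$.

We can thus write $(1-\delta)w^*=\sum_jc_jw^j$, with rational $c_j$ that sum to $1-\delta$. Let $M_0=J/\delta$, which is an integer. For $j\ge2$ choose $d_j\in[0,1/M_0)$ with $c_j+d_j\in\mathbb Z/M_0$, and put $d_1=\delta-\sum_{j\ge2}d_j\ge0$. Then $c_1+d_1\in\mathbb Z/M_0$ as well. The weight $w=(1-\delta)w^*+\sum_jd_jw^j$ is projective, has entries in $\mathbb Z/M_0$, and satisfies $\ell(w)\le\delta$.

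**Conclusion.** List the finitely many weights with entries in $\mathbb Z/M_0$ and $\ell(w)\le\delta$. An algorithm for (13) would return the second alternative on the whole list if and only if the machine does not halt. Non-halting would then be semidecidable, which is false. $\Box$

## Appendix C: Stability under imperfect realization

We first express $C_{\min}$ through the instrument alone. Let $d=\dim\mathcal H_S$, let $|\Omega\rangle$ be maximally entangled between $S$ and a reference $R$, and let

$$\omega=\sum_k|k\rangle\langle k|\otimes(\mathcal I_k\otimes{\rm id})(|\Omega\rangle\langle\Omega|)$$

be the Choi state on $KSR$. Call an extension $\alpha_{KSRE}$ of $\omega$ *admissible* if it is block diagonal in $K$ and $\alpha_{RE}=(1/d)\otimes\alpha_E$. Put $\alpha^\rho=F\alpha F$, where $F=(d\rho^T)^{1/2}$ acts on $R$. Then

$$C_{\min}(\mathcal I,\rho)=\inf_{\alpha\text{ admissible}}S(KSR|E)_{\alpha^\rho}.\tag{18}$$

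To see this, purify the state $\gamma$ of a device by $E$, apply $V$ to $|\Omega\rangle|\gamma\rangle$, measure $\{P_k\}$ and trace out $\mathcal H_{\rm out}$. The resulting $\alpha$ is admissible. The $k$th block of $\alpha^\rho$ has the nonzero spectrum of $\tau_k$, and $\alpha^\rho_E$ has that of $\gamma$. Hence $S(KSR|E)=C$.

Conversely, purify the blocks of an admissible $\alpha$ on mutually orthogonal spaces $P_k\mathcal H_{\rm out}$, and add the purifications. The sum has the same marginal on $RE$ as $|\Omega\rangle|\gamma\rangle$, where $|\gamma\rangle$ is a minimal purification of $\alpha_E$. It therefore equals $V|\Omega\rangle|\gamma\rangle$ for an isometry $V$, and this device produces $\alpha$. This is the purification argument used for semicausal channels in Ref. [23].

Now let $\mathcal I'$ have the same outcomes as $\mathcal I$ and lie within $\delta$ of it in diamond norm. Let $\alpha'$ be admissible for $\mathcal I'$. All constants below depend only on $\mathcal I$. By Uhlmann's theorem, followed by dephasing of $K$, the state $\omega$ has a block-diagonal extension $\alpha$ with $\|\alpha-\alpha'\|_1=O(\sqrt\delta)$. Its defect $\Xi=\alpha_{RE}-(1/d)\otimes\alpha_E$ satisfies $\|\Xi\|_1=O(\sqrt\delta)$ and ${\rm tr}_E\,\Xi=0$.

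Let $\mathcal T$ be the map ${\rm tr}_{KS}$, restricted to block-diagonal Hermitian operators on the support of $\omega$. Fix a linear right inverse $\mathcal T^+$ on its range. Since $\Xi=(\mathcal T\otimes{\rm id})(\alpha-\omega\otimes\alpha_E)$, we can define $Z=(\mathcal T^+\otimes{\rm id})(\Xi)$. Then ${\rm tr}_{KS}Z=\Xi$ and ${\rm tr}_EZ=0$. Also $\|Z\|_1=O(\sqrt\delta)$, because a fixed linear extension of $\mathcal T^+$ has finite diamond norm.

Every positive bipartite operator satisfies $X_{AB}\le(\dim A)\,1_A\otimes X_B$. Applying this to $|Z|$ gives $Z\le\omega\otimes\xi$, where $\xi$ is a constant multiple of ${\rm tr}_{KSR}|Z|$. Consequently,

$$\alpha''=\frac{\alpha-Z+\omega\otimes\xi}{1+{\rm tr}\,\xi}$$

is admissible for $\mathcal I$ and lies within $O(\sqrt\delta)$ of $\alpha'$. Conjugation by $F$ enlarges this distance by at most a factor $d$.

For two states at trace distance $\varepsilon$, the conditional entropies $S(A|E)$ differ by at most $2\varepsilon\ln\dim A+(1+\varepsilon)\,h(\frac\varepsilon{1+\varepsilon})$, whatever $E$ is [24]. With (18), this gives

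$$C_{\min}(\mathcal I',\rho)\ge C_{\min}(\mathcal I,\rho)-O\big(\sqrt\delta\ln\tfrac1\delta\big).\qquad\Box$$

## Appendix D: Comparison with previous results

We first consider the total cost. Tajima's bound [9] for complete erasure is

$$W_{\rm meas}+W_{\rm eras}\ge-k_BT\,\Delta_UE_F,\qquad-\Delta_UE_F=S(\rho)-E_F^{S\text{-}R}.\tag{19}$$

Here $R$ purifies the initial state of $SMB$, and $E_F^{S\text{-}R}$ is evaluated after the interaction. He showed that $-\Delta_UE_F\ge I_{\rm QC}$.

Let $R_S$ be the part of $R$ that purifies $S$. Monotonicity of $E_F$ and Lemma 1 of Ref. [9] give $E_F^{S\text{-}R}\ge E_F^{S\text{-}R_S}\ge S(\rho)-S(SR_S)$. For the instrument (5), $S(SR_S)=S(G)$. Hence every device satisfies

$$I_{\rm QC}\le-\Delta_UE_F\le S(G).$$

Take $n=2^j$ operators $A_l$ that satisfy (a) and approach $n^{-1/2}\,1$, and flip each bit of the outcome independently with probability $e$. Then $G$ tends to a pure state, so the right-hand side of (19) tends to zero for every device. By (7), the true minimum tends to $j\,k_BT[\ln2-h(e)]$. For the qubit detector at $\rho=1/2$, $S(G)=h(\frac{1-c}2)$ likewise vanishes as $c\to1$, while (12) stays constant at fixed $\eta$.

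We next consider the measurement process alone. The bound of Ref. [9] is

$$W_{\rm meas}\ge\Delta F_{\rm meas}+k_BT(-\Delta_UE_F+\Delta_PE_F),\tag{20}$$

where $\Delta_PE_F=S(\tau)-H(p)-S(\tau')$ and $\tau'$ is the state of $MB$ just before the projection. The bracket in (20) equals $C-H(p)-\mathcal D$, with $\mathcal D=S(\tau')-S(\gamma)+\Delta_UE_F\ge0$. It can be evaluated only after a device has been specified, and minimizing it over devices does not in general give the minimal cost.

To show this, take the optimal device (16) for the qubit detector, with $\rho=1/2$ and $m,c>0$. Given $z$, its state before the projection is proportional to $1+zm\,\Sigma+c\sqrt\eta\,\Sigma'$. Here $\Sigma=\sigma_z\otimes1$ and $\Sigma'=\sigma_z\sigma_x\otimes\Gamma_+\Gamma_-$ are anticommuting Hermitian unitaries. By the Koashi–Winter relation [25], $-\Delta_UE_F$ is the accessible information of these two states, while $S(\tau')-S(\gamma)$ is their Holevo quantity. The states do not commute, so Holevo's inequality is strict [26] and $\mathcal D>0$. The infimum of the bracket in (20) is thus strictly below the true value, which is $-h(\frac{1+\sqrt\eta}2)$ by (3) and (12).

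We finally compare our results with other work. Abdelkhalek, Nakata and Reeb [4] reduced the cost of a fixed device to its entropy gain, and found $C=H(p)$ for projective measurements. Aksak and Turgut [8] used extremality to characterize the heat exchanged by a channel, and the first step in our proof of (6) follows that idea. For a noiseless readout, a rigidity argument of this kind already gives $C=H(p)$ for every device. With readout noise, devices for the same instrument have different costs, and Lemmas 1 and 2 are needed to find the least one.

Bedingham and Maroney [7] proved that an excess cost is generally unavoidable for quantum operations, and left its exact value open. Trade-offs among work, efficiency and strength were studied in Ref. [6] and, for a model detector, in Ref. [27]. Equation (12) gives the optimum over all devices. The worst-case work of a process [28] and its asymptotic cost per copy under joint approximate implementation [29] are different quantities from the single-copy average considered here.
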